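# On the Global Synchronization of Weakly Pulse-coupled Oscillators Interacting on Arbitrary Strongly Connected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clock synchronization by pulse-coupled oscillators (PCOs) should work on any network, from any initial state, and without large corrections to the clocks. Existing deterministic results give up at least one of these requirements. We show that they can be met together. For every $\varepsilon>0$ and every $n$, we construct an explicit phase response function which changes each period by at most a fraction $\varepsilon$, and under which every strongly connected network of at most $n$ identical oscillators synchronizes exactly, in finite time, from every initial condition. Exact synchronization persists under small time-varying frequency perturbations and small differences between the responses. If an oscillator applies the largest correction requested during a period instead of accumulating the corrections, then one response works for networks of all sizes, and the synchronization time is polynomial in the size. Neither design uses randomization, node identifiers or knowledge of the topology.

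**Keywords:** Global synchronization; pulse-coupled oscillators; weak coupling; hybrid systems.

## 1 Introduction

A pulse-coupled oscillator (PCO) emits a pulse once per period and shifts its phase when it receives one. The model was introduced for cardiac pacemaker cells and fireflies [2, 3], and it is now used to synchronize clocks in wireless networks [4]. There the phase response function (PRF) is chosen by the designer. The basic design question, listed as Q3 by Lyu [12], is which couplings guarantee synchronization on an arbitrary topology from an arbitrary initial state.

When the initial phases lie in a half cycle, delay-advance PRFs synchronize every graph that has a root [5]. Global results on general graphs have needed strong coupling or randomization. Núñez, Wang and Doyle obtained global synchronization on several classes of graphs under strong coupling [6, 7]. On rings, the critical strength of their PRF tends to its maximal value as the ring grows [6]. The binary rules of [8, 9] handle strongly connected graphs by resetting a receiver to an end of its cycle, with a threshold that depends on the network size. Randomized rules synchronize general graphs with probability one [10, 11]. Lyu's rule [12] uses jumps of up to a quarter cycle and several auxiliary variables, and applies to trees.

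Strong coupling lets one spurious pulse displace a clock by a large part of its period. Gao and Wang [1] therefore sought global synchronization with no lower bound on the coupling strength, and proved it for chains and directed trees. For weak coupling on graphs with cycles, the closest results are almost global. They cover all-to-all networks [3], and undirected networks in the averaged phase model with a size-dependent coupling function [13].

**Table 1.** Comparison with earlier results.

| Work | Graphs | Initial states | Coupling |
|---|---|---|---|
| [5] | rooted | half cycle | arbitrarily weak |
| [3] | all-to-all | almost all | arbitrarily weak |
| [13] | connected undirected | almost all | averaged model |
| [6–9] | rings, strongly connected and others | all | strong |
| [10, 11] | rooted or strongly connected | all, with probability one | randomized |
| [12] | undirected trees | all | strong |
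| [1] | chains, directed trees | all | arbitrarily weak |
| **This paper** | **all strongly connected** | **all** | **arbitrarily weak** |

This paper makes three contributions.

1) In the classical model, where the phase is the only state variable, one explicit and arbitrarily weak PRF globally synchronizes all strongly connected networks up to a prescribed size (Theorem 1). To our knowledge, no such result was known even for rings.
2) With one additional register per oscillator, the size bound is unnecessary and the synchronization time is polynomial (Theorem 2). No phase-only rule can have the same guarantees (Proposition 3).
3) The design of Theorem 1 still gives exactly simultaneous firing under small perturbations of the frequencies and the PRFs (Theorem 3).

Several ingredients are inherited. An increasing response combined with absorption is the mechanism of Mirollo and Strogatz [3]. Confining attraction to a narrow, size-dependent zone is the idea behind [13]. Storing a correction for later use appears in the reachback algorithm [14]. Counting phase slips around a cycle and finding an empty scale by pigeonhole are standard devices.

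The new step removes the exceptional initial states altogether. We show that a solution which avoids synchrony must come close to a phase-locked state. In such a state, an average of certain pulse arrival times is a fraction of the period with small denominator. Our PRFs are staircases that jump over all these fractions.

Section 2 fixes notation, and Section 3 describes the model and the PRF. Section 4 proves the main results. Section 5 gives examples that explain the design, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Basic Notation

Phases are normalized to $[0,1]$ and the natural frequency to $1$. We fix $\varepsilon\in(0,1/4]$. The left limit of $f$ at $x$ is $f(x^-)$. If $u$ is a list of numbers, $u-\eta$ is obtained by subtracting $\eta$ from each entry.

For a positive integer $Q$, put $\gamma=1/Q$. The *$Q$-grid* is $\sqrt2+\gamma\mathbb Z$, and its *cells* are the intervals $[c,c+\gamma)$ with $c$ in the grid. A *$Q$-staircase* is a nondecreasing function $\mathbb R\to\gamma\mathbb Z_{\ge0}$ that is constant on each cell.

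If $m$ is the integer nearest to $k\sqrt2$, with $k\ge1$ an integer, then $|k\sqrt2-m|=|2k^2-m^2|/(k\sqrt2+m)\ge1/(4k)$. Taking $k=qQ$ gives

$$\operatorname{dist}(q\sqrt2,\gamma\mathbb Z)\ge\frac1{4qQ^2},\qquad q=1,2,\dots\tag{1}$$

### 2.2 Hybrid Systems

We use the framework of [15]. A hybrid system flows according to $\dot x=v(x)$ on a set $\mathcal C$ and jumps according to $x^+\in G(x)$ on a set $\mathcal D$. Solutions are indexed by hybrid times $(t,\ell)$, where $\ell$ counts jumps.

The *hybrid basic conditions* hold if $\mathcal C$ and $\mathcal D$ are closed, $v$ is continuous, and $G$ is nonempty on $\mathcal D$, locally bounded and has a closed graph. A compact set is *globally asymptotically stable* if it is Lyapunov stable and all maximal solutions are complete and converge to it. The following result is used only for Theorem 3.

**Lemma 1** (special case of [15, Theorem 6.30 and Proposition 6.34]). *Suppose that the hybrid basic conditions hold, $\mathcal C$ is compact, and $\mathcal D\cup G(\mathcal D)\subset\mathcal C$. For all $\tau,\delta>0$ there is $\sigma>0$ with the following property. Let $\phi$ be a solution from $\mathcal C$ with errors of norm at most $\sigma$ added to $v$ and $G$. Then there is an unperturbed solution $\psi$ such that, for each $(t,\ell)\in\operatorname{dom}\phi$ with $t+\ell\le\tau$, some $(s,\ell)\in\operatorname{dom}\psi$ satisfies $|t-s|<\delta$ and $|\phi(t,\ell)-\psi(s,\ell)|<\delta$.*

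### 2.3 Communication Graph

The network is a directed graph on $N\ge2$ nodes, without loops or repeated edges. An edge $(j,i)$ means that $i$ receives the pulses of its *in-neighbor* $j$. A *root* is a node with a directed path to every other node. The graph is *strongly connected* if every node is a root. Each edge then lies on a directed cycle of length at most $N$. Connected undirected graphs are a special case.

## 3 Problem Statement

### 3.1 System Description

The state is $x\in\mathcal C=[0,1]^N$, and $\dot x_i=1$ during flows. When $x_j=1$, oscillator $j$ fires:

$$x_j^+=0,\qquad x_i^+\in x_i+F(x_i)\quad\text{for every edge }(j,i).\tag{2}$$

The other phases are unchanged. We call $x_i^+-x_i$ the *kick* received by $i$. Oscillators at phase $1$ fire one after another, in any order, at the same ordinary time. In particular, an oscillator kicked to $1$ fires at that instant. This is the model of [1, 6], with the coupling strength included in $F$. The synchronization set is

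$$\mathcal A=\{x\in\mathcal C:\ |x_i-x_j|\in\{0,1\}\text{ for all }i,j\}.$$

**Definition 1.** A *round* of oscillator $i$ is an interval $[t,t')$ between two consecutive firing times of $i$. Its *length* is $t'-t$, and it *lies in* a set $S$ if $[t,t']\subset S$. If an in-neighbor fires at a time $t+u\in[t,t')$, the round contains a pulse with *offset* $u$. The round is *regular* if it contains exactly one pulse from each in-neighbor.

Thus a pulse that coincides with a firing of $i$ is counted, with offset $0$, in the round that begins at that time.

**Definition 2.** A coupling is *$\varepsilon$-weak* if all kicks are nonnegative and those received by an oscillator between consecutive firings sum to at most $\varepsilon$. Every round then has length in $[1-\varepsilon,1]$.

### 3.2 Staircase PRF

Fix $n\ge2$ and put

$$K=100n^3,\qquad s_h=(10n)^{h-n-2}\quad(0\le h\le n+1).$$

Let the *marks* $r_1<\dots<r_M$ be the fractions in $(0,1)$ with denominator at most $2n$, together with the points $1-s_h/2$. Then $r_1=1/(2n)$ and $r_{M-h}=1-s_h/2$. Put $r_{M+1}=1$, and define

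$$Q=\Big\lceil\frac{4nK^M}{\varepsilon s_0}\Big\rceil,\qquad\gamma=\frac1Q,\qquad a_m=K^m\gamma\ \ (1\le m\le M),\qquad g=a_M.$$

Let $b_m$ be the largest point of the $Q$-grid not exceeding $r_m(1-a_m/2)$. We have $g\le\varepsilon s_0/(4n)\le s_0/32$ and $r_m-g<b_m<r_m$. Consecutive marks differ by at least $s_0/2$, so the $b_m$ increase. Define the $Q$-staircase

$$f(x)=\begin{cases}0,&x<b_1,\\ a_m,&b_m\le x<b_{m+1},\ m<M,\\ g,&x\ge b_M,\end{cases}$$

and the PRF

$$F(x)=\big\{\min(1-x,f(x^-)),\ \min(1-x,f(x))\big\}.\tag{3}$$

Either value may be used at a discontinuity, so our results do not depend on how ties are broken.

With $g_h=gK^{-h}$, the construction gives, for $0\le h\le n+1$,

$$f(x^-)\ge g_h\ \text{ if }1-x\le s_h/2,\qquad f(x)\le g_h/K\ \text{ if }1-x\ge0.8\,s_h.\tag{4}$$

In particular, a pulse received at a phase of at least $1-g$ makes the receiver fire.

### 3.3 Dynamical Properties

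**Proposition 1.** *For $N\le n$, system (2)–(3) satisfies the hybrid basic conditions, and its maximal solutions exist for all $t\ge0$. Every oscillator fires by time $1$. Its kicks between consecutive firings sum to at most $2ng\le\min(\varepsilon,s_0)$.*

*Proof:* The graph of $F$ is compact and jumps stay in $\mathcal C$. This gives the basic conditions and completeness.

Suppose that some oscillator fires twice within time $1/2$, and consider the first jump at which this happens. Between these two firings each in-neighbor has fired at most once. The phase is therefore at most $1/2+ng<1$, a contradiction. So all rounds are longer than $1/2$, which excludes Zeno solutions.

Kicks are nonnegative, so no oscillator waits longer than $1$ to fire. During that wait each in-neighbor fires at most twice. ∎

## 4 Global Synchronization of PCOs

### 4.1 Long Intervals of Regular Rounds

Both main theorems rest on the following lemma, which concerns firing times only. We write $p$ for the length of a regular round and $u=(u_j)$ for its list of offsets.

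**Lemma 2.** *Let the graph be strongly connected. Let $Q\ge1000N^3$ be an integer, $\gamma=1/Q$ and $\eta=Q^{-7}$. Suppose that every oscillator has fired by time $\alpha$, that all rounds have length in $(1/2,1]$, and that all rounds in $S=[\alpha,\alpha+Q^4]$ are regular.*

*Let $\Psi$ be a function of lists that is nondecreasing in each entry and depends only on the cells containing the entries. Suppose that some rounds in $S$ are designated* free*, each with a* rank *$D\in\gamma\mathbb Z_{\ge0}$, and that the following hold in $S$.*

- **(C1)** *Every round satisfies $p\le1-\Psi(u-\eta)$. If it has an offset of at least $1/(2N)$, then $p\le1-\gamma$.*
- **(C2)** *A free round of rank $D$ satisfies $D\le\Psi(u)$ and $1-D-\eta\le p\le1-D$. Every round contains a free round of some oscillator that ends at the same time, called its* leader.
- **(C3)** *For every positive rank $D$ there is an interval $I_D$, at distance at least $\gamma$ from all fractions with denominator at most $N$, such that every free round of rank $D$ has an offset in $(1-D)I_D$.*

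*Then all oscillators fire simultaneously at some time in $S$.*

*Proof:* Suppose that they never do.

**Step 1: a positive rank occurs.** Take a firing time $t\in[\alpha,\alpha+1)$. By strong connectivity there is an edge $(j,i)$ such that $i$ fires at $t$ and $j$ does not. Traverse a directed cycle through this edge backwards, starting from the firing of $i$ at $t$. At each step, pass from the start of the current round to the pulse of the next in-neighbor in that round.

After at most $N$ steps we reach a strictly later firing of $i$. The offsets used sum to more than $1/2$, so one exceeds $1/(2N)$. By (C1) and (C2), the leader of that round has positive rank. It lies in $[\alpha,\alpha+N+1]$.

**Step 2: firing times occupy few residues.** Let $\Phi$ be the set of firing times in $[\alpha,\alpha+1)$, so $|\Phi|\le2N$. Every later firing time in $S$ ends a free round in $S$. The length of that round exceeds $1/2$ and is within $\eta$ of $\gamma\mathbb Z$. Going back through at most $2Q^4$ such rounds gives

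$$\operatorname{dist}(t,\Phi+\gamma\mathbb Z)\le2Q^4\eta\quad\text{for every firing time }t\in S.\tag{5}$$

Put $L=Q^2$. We shall prove the following claim.

*Claim. If a free round of rank $D>0$ starts at $t_0$ and $J=[t_0,t_0+4NL]\subset S$, then a free round of larger rank lies in $J$.*

Ranks are multiples of $\gamma$ smaller than $1/2$, and $N+1+(Q/2)\,4NL\le Q^4$. So Step 1 and repeated use of the claim give a contradiction.

Put $T=1-D$, so that $T>1/2$, and suppose that the claim fails. By (C2),

$$\text{every round in }J\text{ has length at least }T-\eta.\tag{6}$$

**Step 3: no oscillator has $L$ consecutive rounds of length at most $T$ beginning at a time $t\in[t_0,t_0+3NL]$.** Suppose that such rounds fill $[t,t')$. By regularity, each in-neighbor has $L$ consecutive rounds that begin in $[t,t+1)$ and end in $[t',t'+1)$. Repeating this along paths, every oscillator has $L$ consecutive rounds that begin in $[t,t+N)$ and end in $[t',t'+N)$. They lie in $J$, and their total length is at most $LT+N$.

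Put $\kappa=\gamma/20$, and call a round *long* if its length exceeds $T+\kappa$. By (6), each oscillator has at most $(N+L\eta)/\kappa\le40NQ$ long rounds among these $L$. The interval $[t+N,t']$ has length at least $L/2-N$. It therefore contains more than $40N^2Q$ nonoverlapping windows of length $4N$. Choose a window in which no long round lies. All rounds in it have length within $\kappa$ of $T$, so all free rounds in it have rank $D$.

Start with a free round in the first two time units of this window. Given a free round starting at $\tau_k$, use (C3) to choose an offset $v_k\in TI_D$. The sender of this pulse begins a round at $\tau_k+v_k$. Let $\tau_{k+1}$ be the start of the leader of that round. Both rounds have length within $\kappa$ of $T$, so

$$0\le\tau_{k+1}-\tau_k-v_k\le2\kappa.$$

Each step takes less than $3/2$, so $N$ steps stay inside the window.

Two of the resulting $N+1$ free rounds, starting at $\tau_a$ and $\tau_{a+q}$ with $1\le q\le N$, belong to the same oscillator. This oscillator completes some number $m<3q$ of rounds between these two times. Let $\rho$ be the mean of $v_a/T,\dots,v_{a+q-1}/T$. Then $\rho\in I_D$, and

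$$|qT\rho-mT|\le2q\kappa+m\kappa\le5q\kappa.$$

Hence $|\rho-m/q|<10\kappa<\gamma$, contradicting (C3).

**Step 4: an oscillator can slow down only at a grid point.** Call a round *fast* if $p\le T$ and $\Psi(u)\ge D$. A free round of rank $D$ is fast.

Consider a fast round that lies in $J$ together with its successor. Let $p_j$ be the length of the round that in-neighbor $j$ begins at offset $u_j$. By regularity and (6), the offsets of the successor are

$$u_j'=u_j+p_j-p\ge u_j-\eta.$$

Call $j$ *critical* if $u_j$ is within $2\eta$ of the grid and $p_j\le T+\eta$. If $p_j>T+\eta$, then $u_j'-\eta\ge u_j$. If $u_j$ is farther than $2\eta$ from the grid, then $u_j'-\eta$ is in the cell of $u_j$ or a higher one. So if no in-neighbor is critical, then $\Psi(u'-\eta)\ge\Psi(u)\ge D$, and the successor is fast by (C1).

Now take a free round of rank $D$ starting at a time $t_k\in[t_0,t_0+3NL]$. By Step 3, the run of fast rounds that it begins reaches, within $L$ rounds, a fast round with a critical in-neighbor $j$.

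The round of $j$ that starts at this pulse and its leader both have length in $[T-\eta,T+\eta]$. The leader therefore has rank $D$, and its starting time $t_{k+1}$ is within $2\eta$ of the pulse. Each preceding fast round has length within $\eta$ of $T\in\gamma\mathbb Z$. Consequently

$$0\le t_{k+1}-t_k\le L+1,\qquad\operatorname{dist}(t_{k+1}-t_k,\sqrt2+\gamma\mathbb Z)\le2L\eta.\tag{7}$$

**Step 5: conclusion.** Since $2N(L+1)\le3NL$, Step 4 produces firing times $t_0,\dots,t_{2N}$. Two of them, $t_a$ and $t_{a+q}$ with $1\le q\le2N$, satisfy (5) with the same element of $\Phi$. By (7),

$$\operatorname{dist}(q\sqrt2,\gamma\mathbb Z)\le4Q^4\eta+4NL\eta\le5Q^{-3}<\frac1{8NQ^2}.$$

This contradicts (1), and proves the claim and the lemma. ∎

### 4.2 Global Synchronization on Strongly Connected Graphs

**Theorem 1.** *Let $n\ge2$ and $\varepsilon\in(0,1/4]$, and let all oscillators use the PRF (3). On every strongly connected graph with $N\le n$ nodes, the coupling is $\varepsilon$-weak and $\mathcal A$ is globally asymptotically stable. Along every solution, from every initial condition, all oscillators fire simultaneously at some time $t\le2N^3Q^4$ and at every firing thereafter.*

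*Proof:* Weakness follows from Proposition 1. We first find a long interval of regular rounds, and then verify the conditions of Lemma 2 on it.

**A long regular interval.** Let $\theta_i$ be $x_i$ plus the number of past firings of $i$. For an edge $e=(j,i)$, put $d_e=\theta_i-\theta_j$. Call an interval $[t_1,t_1+3]$ *calm*, with integer *labels* $k_e$, if all kicks in it sum to less than $g$ and

$$k_e-g\le d_e<k_e+1-s_0\tag{8}$$

holds for all edges at all its hybrid times. Its *exit* is the first later jump that makes some $d_e\ge k_e+1-s_0$. Let $t_2$ be the time of the exit, with $t_2=\infty$ if there is none.

By Lemma 3 in Appendix A, there is a calm interval within time $Q$ of the start. Suppose that a calm interval has an exit. By Lemmas 3 and 4, another calm interval follows within time $Q$ of the exit, with no smaller label and at least one larger label.

The $d_e$ sum to zero around a directed cycle. By (8), the labels on a cycle of length at most $N$ sum to an integer in $(-N,0]$. Every edge lies on such a cycle, so each label increases at most $N-1$ times. Our sequence of calm intervals therefore has at most $N^3$ members, and the last has no exit.

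Take the first member with $t_2\ge t_1+Q^4+5$, and put $S=[t_1+3,t_1+3+Q^4]$. Then $S\subset[0,2N^3Q^4]$. By Lemma 4, every round in $S$ is regular and satisfies

$$p-u_j\ge s_0-g\ge\gamma\quad\text{for all }j.\tag{9}$$

**Conditions (C1) and (C2).** For a list sorted as $u_{(1)}\le\dots\le u_{(d)}$, put

$$\Psi_0=0,\qquad\Psi_k=\Psi_{k-1}+f(u_{(k)}+\Psi_{k-1}),\qquad\Psi(u)=\Psi_d.$$

Since $f$ is a $Q$-staircase, $\Psi$ is nondecreasing and depends only on the cells of the entries.

Consider a round $[t,t')$ in $S$, and let $B$ be the sum of the kicks received at times in $(t,t')$. None of them brings the phase to $1$, so each equals $f(x)$ or $f(x^-)$ at the current phase $x$. Pulses with offset $0$ have no effect after the reset. Induction over the pulses gives

$$\Psi(u-\eta)\le B\le\Psi(u).$$

Also $B\in\gamma\mathbb Z$ and $p\le1-B$. An offset of at least $1/(2N)$ exceeds $b_1$ and forces $B\ge\gamma$. This proves (C1).

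Call the round free, with rank $B$, if $p=1-B$. Otherwise its last firing is triggered by an in-neighbor that fired earlier at the same instant $t'$. By regularity, the round of this in-neighbor ending at $t'$ is contained in $[t,t')$. Repeating the argument moves to earlier jumps at that instant, and so ends at a free round. This proves (C2).

**Condition (C3).** Take a free round of rank $D>0$, put $T=1-D$, and let $a_m$ be the largest kick counted in $D$. Then $a_m\le D\le na_m<Ka_m$, so $D$ determines $m$.

Let $v$ be the offset of the first pulse that gives the kick $a_m$. The phase at this pulse is at least $b_m$, and earlier kicks sum to at most $na_m/K$. Since $T\le1-a_m$ and $\gamma\le a_m/K$,

$$v-r_mT\ \ge\ \frac{r_ma_m}2-\gamma-\frac{na_m}K\ \ge\ a_m\Big(\frac1{4n}-\frac{n+1}K\Big)\ \ge\ \gamma.$$

If $m<M$, then $v\le b_{m+1}$ and $T\ge1-na_m$, so

$$r_{m+1}T-v\ \ge\ r_{m+1}\Big(\frac K2-n\Big)a_m\ \ge\ \gamma.$$

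If $m=M$, the bound $r_{m+1}T-v\ge\gamma$ is (9). Thus $v/T\in I_D:=[r_m+\gamma,r_{m+1}-\gamma]$. No fraction with denominator at most $N$ lies strictly between $r_m$ and $r_{m+1}$, which proves (C3).

Lemma 2 now gives a simultaneous firing in $S$. After it all phases are $0$, and they remain synchronized.

Finally, suppose that all phases lie in an arc of the circle $\mathbb R/\mathbb Z$ of length less than $g$. A receiver behind the sender is moved exactly to the sender's position, and any other receiver is not moved. The arc therefore never grows, so $\mathcal A$ is stable. ∎

**Remark 1.** For the PRF studied in [6], global synchronization on rings requires a strength that approaches its maximum as $N$ grows. Theorem 1 shows that this requirement belongs to that PRF. It is not forced by the cycles of the graph or by the symmetry of identical oscillators.

### 4.3 A Single Rule for Networks of All Sizes

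We now change the way in which several pulses in one round are combined. Oscillator $i$ has a clock $x_i\ge0$ and a register $z_i\in[0,\varepsilon]$, and its phase is $x_i+z_i\le1$. During flows, $\dot x_i=1$ and $\dot z_i=0$. When the phase reaches $1$, the oscillator fires and resets both variables to $0$. On receiving a pulse it sets

$$z_i^+=\max\{z_i,F_\infty(x_i)\},\qquad F_\infty(x)=\begin{cases}f_\infty(x),&x<1-\varepsilon,\\1-x,&x\ge1-\varepsilon.\end{cases}\tag{10}$$

So a round is shortened by the largest correction requested during it. For a single pulse per round, this is the classical model with PRF $F_\infty$.

To define $f_\infty$, put

$$n_1=\lceil10/\varepsilon\rceil,\quad n_{k+1}=n_k^{15},\quad Q_k=n_k^6,\quad\gamma_k=1/Q_k,\quad\delta_k=8n_k\gamma_k.$$

Let $r_{k,1}<r_{k,2}<\cdots$ be the fractions in $(0,1)$ with denominator at most $2n_k$. There are at most $2n_k^2$ of them. Let $\pi_k(u)$ be the largest point of the $Q_k$-grid not exceeding $u$. Starting from $f_0=0$, set

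$$c_{k,m}(u)=r_{k,m}\big(1-f_{k-1}(u)-(m-\tfrac12)\delta_k\big),$$

$$f_k(u)=f_{k-1}(u)+\delta_k\,\#\{m:\ \pi_k(u)\ge c_{k,m}(u)\}.$$

Each $Q_k$ divides $Q_{k+1}$, so by induction $f_k$ is a $Q_k$-staircase. Also $0\le f_k-f_{k-1}\le16n_k^{-3}$. Hence $f_\infty=\lim f_k$ exists, is nondecreasing, and satisfies

$$f_\infty\le32n_1^{-3}\le\varepsilon/2,\qquad0\le f_\infty-f_k\le32n_k^{-45}\le Q_k^{-7}.\tag{11}$$

**Theorem 2.** *The rule (10) depends only on $\varepsilon$, and it is $\varepsilon$-weak whatever pulses an oscillator receives. On every finite strongly connected graph and from every initial state, all oscillators fire simultaneously at some time*

$$t\le1+N^3\max\{\lceil10/\varepsilon\rceil,N^{15}\}^{24}$$

*and at every firing thereafter.*

*Proof:* **Properties of the staircases.** We have $c_{k,m}\ge1/(4n_k)$ and $c_{k,1}\le1/(2n_k)-2\gamma_k$. Therefore

$$f_k(u)=0\ \text{ for }u<\frac1{4n_k},\qquad f_k(u)\ge\gamma_k\ \text{ for }u\ge\frac1{2n_k}.\tag{12}$$

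Consecutive fractions differ by at least $1/(4n_k^2)$, so $c_{k,m+1}(u)-c_{k,m}(u)\ge1/(8n_k^2)-\delta_k>0$.

Fix $m$ and write $r=r_{k,m}$. If $\pi_k(u)\ge c_{k,m}(u)$, the count defining $f_k(u)$ is at least $m$, and

$$u-r(1-f_k(u))\ge r\delta_k/2\ge2\gamma_k.$$

Otherwise the count is at most $m-1$ and $u<c_{k,m}(u)+\gamma_k$, so

$$r(1-f_k(u))-u\ge r\delta_k/2-\gamma_k\ge\gamma_k.$$

In both cases,

$$\Big|\frac u{1-f_k(u)}-r_{k,m}\Big|\ge\gamma_k.\tag{13}$$

**A long regular interval.** The register never exceeds $\varepsilon$, so the rule is $\varepsilon$-weak. Every oscillator fires by time $1$. Since $F_\infty(0)=0$, a simultaneous firing leaves all variables at $0$, and synchrony then persists.

A round cannot contain two pulses of the same in-neighbor. The second would have offset at least $1-\varepsilon$ and would end the round at that instant.

For $t>1$, let $\nu_i$ be the number of firings of $i$ in $[1,t]$. For $e=(j,i)$, let $m_e$ be the number of rounds of $i$ in $[1,t]$ that contain no pulse of $j$. At most $\nu_i+1$ rounds of $i$ meet $[1,t]$, so

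$$\nu_j\le\nu_i+1-m_e.$$

Summing around a directed cycle through $e$ gives $m_e\le N$. Hence fewer than $N^3$ rounds in $[1,\infty)$ are irregular.

Let $k$ be the least index with $n_k\ge N$. Then $n_k\le\max\{n_1,N^{15}\}$ and $Q_k\ge1000N^3$. Divide $[1,1+N^3Q_k^4]$ into $N^3$ intervals of length $Q_k^4$. In one of them, $S$, all rounds are regular.

**Application of Lemma 2.** Take $Q=Q_k$ and $\Psi(u)=f_k(\max_ju_j)$. All offsets are less than $1-\varepsilon$, and every round in $S$ satisfies $p\le1-f_\infty(\max_ju_j)$. Together with (12), this gives (C1).

Call a round free, with rank $\Psi(u)$, if equality holds. The bounds in (C2) follow from (11). Any other round is ended by a pulse, and its leader is found as in the proof of Theorem 1.

For a positive rank $D$, put

$$I_D=\{v/(1-D):\ 0\le v<1-\varepsilon,\ f_k(v)=D\}.$$

This is an interval because $f_k$ is monotone. It is at distance at least $\gamma_k$ from every $r_{k,m}$ by (13), and from $(-\infty,0]$ by (12). It is also at distance at least $\varepsilon/2\ge\gamma_k$ from $[1,\infty)$, since $D\le\varepsilon/2$. The largest offset of a free round of rank $D$ lies in $(1-D)I_D$. So (C3) holds, and Lemma 2 completes the proof. ∎

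**Remark 2.** Theorem 2 answers question Q3 of [12] for strongly connected graphs by a deterministic rule with no information about the network. The impossibility recalled in [12] for anonymous rings concerns nodes with finitely many states. It does not apply here because phases are real numbers.

### 4.4 Robustness Analysis

We return to the phase-only model. Let $\dot x_i=1+\xi_i(t)$ with $\xi_i$ measurable, and let oscillator $i$ use the kick $\min(1-x_i,\tilde f_i(x_i))$, where $\tilde f_i\ge0$ and $\tilde f_i(0)=0$.

**Theorem 3.** *Given $n$ and $\varepsilon$, there are $\sigma,\tau>0$ with the following property. Suppose that $|\xi_i(t)|\le\sigma$ and $\sup_{[0,1]}|\tilde f_i-f|\le\sigma$ for all $i$. Then on every strongly connected graph with $N\le n$, and from every initial condition, each firing after time $\tau$ is a simultaneous firing of all oscillators.*

*Proof:* There are finitely many graphs, so we may fix one. For small $\sigma$, the argument of Proposition 1 still shows that rounds are longer than $1/2$ and that solutions exist for all time.

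An unperturbed solution makes at most $N(2s+1)$ jumps by time $s$. By Theorem 1, there is therefore $\tau_0$ such that every unperturbed solution is in $\mathcal A$ whenever $s+\ell\ge\tau_0-2$. Apply Lemma 1 at a hybrid time with $t+\ell\in[\tau_0-1,\tau_0]$. For small $\sigma$, the perturbed phases at that time lie in an arc of length at most $g/4$.

While the arc has length at most $g/2$, a receiver behind the sender is moved exactly to the sender's position, and any other receiver moves by at most $\sigma$. In three time units the arc grows by at most $(6+6n^2)\sigma$, which we may assume is less than $g/4$.

Within the first two of these time units there is a moment when all phases lie in $[1/3,2/3]$. At the next firing, all phases are at least $1-g/2$. Every receiver of a pulse then fires, and by strong connectivity all oscillators fire at that instant. All phases are now $0$, so the same argument applies to each later firing. Take $\tau=\tau_0+3$. ∎

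The next corollary includes the directed chains and trees of [1].

**Corollary 1.** *Suppose that the graph has a root and that all directed cycles lie in the strongly connected component of that root. Then every solution synchronizes in finite time under (10). If $N\le n$, the same holds in the phase-only model with $\xi_i=0$ and $\tilde f_i(x)=f(x)+\sigma x$.*

*Proof:* The component of the root receives no outside pulses. It is a single node, or it synchronizes by Theorem 2 or 3. It then fires with period $1$.

Treat the remaining nodes in topological order. Suppose that all in-neighbors of $i$ fire with the root. As long as $i$ does not, the common offset $u>0$ of their pulses increases in each round by at least $f_\infty(u)$ in the first model, and by at least $\sigma u$ in the second. Both functions are positive and nondecreasing for $u>0$. So after finitely many rounds $i$ fires with its in-neighbors, and it does so from then on. ∎

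## 5 Examples and Limits of the Design

### 5.1 The Role of the Discontinuities

**Proposition 2.** *Let a single-valued PRF $F$ be continuous on an interval $I\subset(0,1)$ on which $0\le u+F(u)<1$. If $u/(1-F(u))$ is not constant on $I$, then some directed ring has a periodic solution that is not synchronized.*

*Proof:* Choose $u\in I$ such that, with $T=1-F(u)$, the ratio $u/T$ is a fraction $m/q\in(0,1)$. Let oscillator $k\in\mathbb Z/q\mathbb Z$ receive from $k+1$ and fire at the times $ku+T\mathbb Z$. This is well defined because $qu=mT$. Each oscillator receives one pulse at phase $u$ and fires after total time $T$, as required. ∎

For a delay-advance PRF of [1] with strength less than one, the ratio tends to $0$ as $u\to0$ and exceeds $1/3$ as $u\uparrow1/2$. Identical oscillators of that class therefore already fail on the directed ring of three nodes.

For a nondecreasing response the ratio is strictly increasing. A nondecreasing response that works on rings of all sizes must thus have a dense set of discontinuities among the phases where it does not trigger a firing. This applies to (10) as well, since the solution above has one pulse per round.

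### 5.2 The Role of the Register

**Proposition 3.** *Let $\varepsilon<1/4$. Suppose that, under a single-valued phase-only PRF $F$, an oscillator starting at phase $0$ fires after a time in $[1-\varepsilon,1+\varepsilon]$, whatever finite train of pulses it receives. Then two mutually coupled oscillators never synchronize for a set of initial phase differences of measure at least $1-4\varepsilon$.*

*Proof:* If $F(x)<0$ for some $x\in(0,1)$, sending a pulse whenever the phase returns to $x$ delays the firing arbitrarily. So $F\ge0$ on $(0,1)$.

Let $E=\{x\in(0,1):F(x)>0\}$, and consider the intervals $[x,x+F(x)]$ with $x\in E$. A finite disjoint family of them can be jumped over in one round, so its total length is at most $\varepsilon$. Every finite family of intervals has a subfamily with the same union that splits into two disjoint families. Hence the union of all their interiors has measure at most $2\varepsilon$.

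This union contains all but countably many points of $E$. If neither $u$ nor $1-u$ lies in $E$, two oscillators with phase difference $u\in(0,1)$ never affect each other. ∎

## 6 Conclusions

Arbitrarily weak deterministic pulse coupling can synchronize every strongly connected network of identical oscillators from every initial condition. A bound on the network size suffices in the phase-only model, and the resulting synchronization is robust. With one register, no information about the network is needed and the time is polynomial.

These results establish feasibility, and their constants are far from practical. In Theorem 1, $Q=n^{O(n^2)}/\varepsilon$, and the exponent in Theorem 2 is large. The responses are designed for the given $\varepsilon$, so they are not a fixed shape multiplied by a free gain. Pulses are assumed to arrive without delay, and robustness is proved only for the phase-only design. Sharp time bounds and the extension to all rooted graphs remain open.

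## Appendix A: Lemma 3

Both appendices concern system (2)–(3) with $N\le n$, in the notation of the proof of Theorem 1. The variables $y_i=\theta_i-t$ are constant during flows and resets, and increase by the kicks. For $e=(j,i)$ we have $d_e=y_i-y_j$. When $j$ fires, $x_i\equiv d_e\pmod1$.

**Lemma 3.** *Take any hybrid time, with ordinary time $t_0$ and edge differences $d_e^0$. There is a calm interval in $[t_0+1,t_0+Q]$ whose labels satisfy $k_e\ge\lfloor d_e^0+s_0\rfloor$.*

*Proof:* The points $y_i\bmod1$ divide the circle into at most $n$ arcs. So for some $h\in\{1,\dots,n+1\}$, no arc has length in $(s_{h-1},s_h]$. Put $w=ns_{h-1}=s_h/10$.

Cut the circle at the arcs longer than $s_h$, of which there is at least one. This splits the oscillators into groups of diameter at most $w$, with different groups more than $10w$ apart. Lift each group to an interval of the real line and follow its members there. Put

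$$\nu=\lfloor4nw/g_h\rfloor+1\le5nw/g_h.$$

Since $w\le1/(100n)$ and $g_h\ge\gamma$, we have $4\nu\le Q$.

We claim that no $y_i$ increases by more than $2w$ up to time $t_0+4\nu$. Suppose that this holds before a given jump. Different groups are then more than $8w$ apart. By (4), each kick so far, including those of this jump, is of one of two types.

- The receiver is behind the sender in the same group, and moves at most to the sender's position.
- The kick is at most $g_h/K$.

Only the second type can advance the front of a group. There are at most $8\nu n^2$ kicks, so a front advances by at most $8\nu n^2g_h/K\le40n^3w/K<w$. Each member started within $w$ of its front, which proves the claim by induction. It also shows that each group keeps diameter at most $2w$.

All kicks up to time $t_0+4\nu$ therefore sum to at most $2nw$. Among the $\nu$ disjoint intervals $[t_0+4l+1,t_0+4l+4]$, $0\le l<\nu$, choose one in which they sum to less than $g_h/2$. We verify (8) on it.

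**Case 1: $e$ joins different groups.** Then $d_e$ changes by at most $2w$ and stays more than $8w>s_0$ from the integers. Take $k_e=\lfloor d_e^0\rfloor=\lfloor d_e^0+s_0\rfloor$.

**Case 2: $e=(j,i)$ lies within a group.** Let $k_e$ be the integer nearest to $d_e^0$. Then $k_e\ge\lfloor d_e^0+s_0\rfloor$, and $|d_e-k_e|\le2w$ throughout. Oscillator $j$ fires in the chosen interval. If $v=k_e-d_e>0$ just before this firing, then (4) shows that $i$ receives a kick of at least $\min(v,g_h)$. Hence $v<g_h/2$. Since $d_e$ varies by less than $g_h/2$ on the interval, $d_e>k_e-g_h\ge k_e-g$ throughout. ∎

## Appendix B: Lemma 4

**Lemma 4.** *Let $[t_1,t_1+3]$ be calm, with labels $k_e$ and exit time $t_2$.*

1) *Every round in $[t_1+3,t_2-2]$ is regular and satisfies $p-u_j\ge s_0-g$ for all $j$.*
2) *Just after the exit, $\lfloor d_e+s_0\rfloor\ge k_e$ for all edges, with strict inequality for at least one.*

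*Proof:* We show by induction over the jumps that every firing at a time $t\ge t_1+1$ before the exit has two properties.

- **(a)** The round that it ends has length at least $1-g$.
- **(b)** Immediately afterwards, $d_e\ge k_e$ on every edge leaving the firing oscillator.

Property (b) holds whenever $d_e\ge k_e-g$ just before the firing. Indeed, if $d_e<k_e$, then the receiver has phase at least $1-g$ and is kicked to $1$. So both properties hold for $t\le t_1+3$ by calmness.

Consider a later firing of oscillator $i$, and the pulses that $i$ has received since its previous firing.

**Case 1: each of these pulses arrived with $d_e\ge k_e$.** Each found $i$ at a phase below $1-s_0$, or at phase $1$. By (4), the kicks sum to at most $2ng/K\le g$. This gives (a).

**Case 2: a pulse along some $e=(j,i)$ arrived with $d_e<k_e$.** Let $\theta_j=m$ at that firing of $j$. By (b), the pulse raised $\theta_i$ to $m+k_e$, so the present firing of $i$ occurs at the same instant. By (b) at the previous firing of $j$, we already had $\theta_i\ge m-1+k_e$ then. So the round of $i$ began no later than that of $j$, and (a) for $j$ gives (a) for $i$.

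By (a), $y_i$ has grown by at most $g$ since the previous firing of $i$, at which (b) held. Thus $d_e\ge k_e-g$ on the edges leaving $i$, and (b) holds again. This completes the induction.

For statement 1), let $e=(j,i)$ and let $j$ fire with $\theta_j=m$ at a time in $[t_1+1,t_2)$. After all jumps at that instant,

$$m+k_e\le\theta_i<m+k_e+1-s_0.$$

So this pulse lies in the round of $i$ on which $\lfloor\theta_i\rfloor=m+k_e$, and its offset is less than $1-s_0$. Consecutive pulses of $j$ therefore lie in consecutive rounds of $i$. Since $j$ fires in every time unit, each round of $i$ in $[t_1+3,t_2-2]$ contains exactly one of them. Property (a) gives $p-u_j\ge s_0-g$.

For statement 2), apply (b) to the last firing of $j$ before the exit. By Proposition 1, $y_j$ has since grown by at most $s_0$. So $d_e\ge k_e-s_0$ on every edge. By the definition of the exit, some edge has $d_e\ge k_e+1-s_0$. ∎
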